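\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\Ql}{\overline{\QQ}_\ell}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathfrak M}
\newcommand{\E}{\mathfrak E}
\newcommand{\F}{\mathsf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\bc}{\mathbf c}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}

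\title{Quivers with loops and adjoint functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section*{Introduction}

To any quiver, Lusztig attached a category of semisimple complexes, equipped
with induction and restriction functors. In the absence of loops, its
Grothendieck group $\K$ is the positive half of a quantum group, and the simple
perverse sheaves form the canonical basis~\cite{Lu91}. In~\cite{tight} he
allowed loops, studied quivers with one vertex, and asked whether $\K$ is always
generated by the constant sheaves $\one_{ai}$ attached to the multiples of the
vertices.

After the work of Kang and Schiffmann~\cite{KS} on a smaller category and a
partial answer by Li and Lin~\cite{LL}, the question was settled by
Bozec~\cite{Bo}. He identified $\K$, as a Hopf algebra over $\ZZ[v^{\pm1}]$ with
a bilinear form, with the integral form of an algebra $U^+$ presented by Serre
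relations and commutation relations. To prove generation, he turns a vertex into
a sink by a Fourier--Deligne transform, establishes a smallness property and an
invariance property at this sink, and relies on earlier results for one vertex.
To obtain the presentation, he constructs a Drinfeld double, a quasi
$\mathcal R$-matrix, a Casimir operator and Verma modules. We know of no other
proof of the full statement. Kang, Kim and Tong~\cite{KKT} categorify $U^+$ by
quiver Hecke algebras, but state the comparison with the simple perverse sheaves
as a conjecture.

This article gives a short proof of Bozec's theorem (Theorem~\ref{main}), for
every quiver, over $\ZZ[v^{\pm1}]$, and with the presentation included. It uses
none of the tools just listed. We assume only the general theory of perverse
sheaves and some classical facts on symmetric functions.

The first part proves generation. We keep the descending induction of
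\cite{Lu91} and~\cite{Bo}, but run it on an integer defined by the induction
functor instead of by supports. The inductive step then follows from one formal
fact: a direct summand $P$ of an induced complex is a direct summand of
$\Ind\Res P$. The orientation and the loops play no role in this step. The
formal fact is Higman's criterion~\cite{Hi}, and we use it as in the Green
correspondence~\cite{Gr}. The closest earlier argument is the analysis of simple
modules through the Mackey formula, due to Grojnowski and Vazirani~\cite{GV} and
adapted to quiver Hecke algebras in~\cite[3.2]{KL}. We apply its counterpart
directly to sheaves, so that no Ext algebra has to be computed. The case of one
vertex is deduced from a Gram matrix. For two or more loops this matrix is
estimated in~\cite[2.3]{Bo}, and recognizing simple objects by their norm is a
classical device (see~\cite[14.2]{book} and~\cite{Ze}).

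The second part proves the presentation. As in~\cite{GK}, \cite{SV}
and~\cite{Bo}, the degree of a minimal extra relation must satisfy an inequality
at each real vertex and a quadratic equation. We get the inequality from the
standard calculus of skew derivations (compare~\cite{Ro}), and the equation from
the eigenvalues of the square of the antipode, without leaving the positive
half. On words in primitive generators this square is the full twist, whose use
to constrain relations comes from the theory of Nichols algebras; see
Fang~\cite{Fa1,Fa2}.

\section{Lusztig sheaves}

\subsection{Preliminaries}

Fix a finite quiver with vertices $I$ and arrows $h:s(h)\to t(h)$, and write
$\omega_i$ for the number of loops at $i$. The vertex $i$ is \emph{real} if
$\omega_i=0$, \emph{imaginary} if $\omega_i\geq1$, and \emph{isotropic} if
$\omega_i=1$. For $\beta,\gamma\in\ZZ I$, put
\[
\chi(\beta,\gamma)=\sum_i\beta_i\gamma_i-\sum_h\beta_{s(h)}\gamma_{t(h)},
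\qquad
(\beta,\gamma)=\chi(\beta,\gamma)+\chi(\gamma,\beta),
\]
and $v_i=v^{\chi(i,i)}=v^{1-\omega_i}$. The \emph{height} of $\alpha\in\NN I$ is
$\sum\alpha_i$.

Let $\M_\alpha=[E_\alpha/G_\alpha]$ be the stack of representations of dimension
$\alpha$ over the algebraic closure of a finite field. Here $E_\alpha$ is the
vector space of representations on a fixed graded space, and
$G_\alpha=\prod GL_{\alpha_i}$. We work with $\Ql$-complexes on such quotient
stacks, that is, in equivariant derived categories. We write $\DD$ for Verdier
duality and omit Tate twists. Besides the six operations and the K\"unneth
formula, we use the following facts (see~\cite[5.1--5.4]{BBD}, and~\cite{BL,Sun}
for the equivariant setting). They also hold over $\mathbb C$, with
Hodge-theoretic weights.
\begin{itemize}
\item[(a)] For simple perverse sheaves $P,P'$, we have $\Hom(P,P'[n])=0$ if
$n<0$, and $\dim\Hom(P,P')=\delta_{P,P'}$. An external product of two simple
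perverse sheaves is simple and determines its factors.
\item[(b)] The direct image of the constant perverse sheaf of a smooth variety
by an equivariant projective morphism is pure and self-dual. It is a direct sum
of shifts of simple perverse sheaves, in which $P[n]$ and $P[-n]$ have the same
multiplicity (decomposition theorem and relative hard Lefschetz theorem).
\item[(c)] A distinguished triangle $A\to B\to C\to A[1]$ of mixed complexes,
with $A$ and $C$ pure of the same weight, splits over the algebraic closure, and
$B$ is pure of that weight.
\end{itemize}

For a sequence $\bu=(u_1,\dots,u_m)$ in $\NN I$ with sum $\alpha$, let $\E_\bu$
be the stack of filtered representations $0=M_0\subseteq\dots\subseteq M_m=M$
with $\dim M_k/M_{k-1}=u_k$. It is the quotient of a vector space by a parabolic
subgroup of $G_\alpha$, and
\begin{equation}\label{dim}
\dim\E_\bu=-\sum_{k\geq l}\chi(u_k,u_l).
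\end{equation}
The map $p:\E_\bu\to\M_\alpha$ which forgets the filtration is projective. We
call $\bu$ a \emph{word} if each $u_k$ is a multiple of a vertex, and we then
set
\[
L_\bu=p_*\Ql[\dim\E_\bu].
\]
For the word with the single letter $ai$, this is the constant perverse sheaf
$\one_{ai}$ on $\M_{ai}$.

We say that a simple perverse sheaf \emph{occurs} in a complex if one of its
shifts is a direct summand. Let $\B_\alpha$ be the finite set of isomorphism
classes of those occurring in some $L_\bu$ on $\M_\alpha$, and let
$\mathcal Q_\alpha$ be the category of finite direct sums of their shifts. Its
split Grothendieck group $\K_\alpha$ is the free $\ZZ[v^{\pm1}]$-module on
$\B_\alpha$, where $v[A]=[A[1]]$. Put $\K=\bigoplus_\alpha\K_\alpha$.

Taking the subobject and the quotient gives a diagram
\[
\M_\beta\times\M_\gamma\xleftarrow{\ q\ }\E_{(\beta,\gamma)}
\xrightarrow{\ p\ }\M_{\beta+\gamma}.
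\]
The map $q$ is smooth of relative dimension $d=-\chi(\gamma,\beta)$, and its
fibers are quotients of affine spaces by vector groups. Define
\[
\Ind_{\beta,\gamma}=p_*q^*[d],\qquad \Res_{\beta,\gamma}=q_*p^![-d].
\]
Since $p$ is proper and $q$ is smooth, $\Ind$ is \emph{left adjoint} to $\Res$
and commutes with $\DD$. Write $A*C=\Ind(A\boxtimes C)$. By base change, $*$ is
associative and $L_\bu=\one_{u_1}*\dots*\one_{u_m}$. Thus $\K$ is an algebra,
and the classes $[L_\bu]$ span the subalgebra $\K'$ generated by the
$[\one_{ai}]$. If the supports of $\beta$ and $\gamma$ are disjoint and no arrow
joins them, then $p$ and $q$ are isomorphisms and
\begin{equation}\label{disjoint}
A*C=A\boxtimes C=C*A\quad\text{on }\M_{\beta+\gamma}=\M_\beta\times\M_\gamma.
\end{equation}

The tensor square of any $\NN I$-graded algebra will carry the product
$(a\otimes b)(a'\otimes b')=v^{(|b|,|a'|)}aa'\otimes bb'$, where $|x|$ is the
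degree of $x$. The next lemma is Lusztig's restriction
formula~\cite[9.2]{book}. We include its proof, since loops are allowed here.

\begin{lemma}\label{res}
The functors $\Res_{\beta,\gamma}$ induce maps
$\delta_{\beta,\gamma}:\K_{\beta+\gamma}\to\K_\beta\otimes\K_\gamma$. Their sum
$\delta$ is multiplicative on $\K'$, and
\[
\delta[\one_{ai}]=\sum_{t+t'=a}v_i^{tt'}[\one_{ti}]\otimes[\one_{t'i}].
\]
\end{lemma}

\begin{proof}
All assertions follow from the isomorphism
\begin{equation}\label{resword}
\begin{gathered}
\Res_{\beta,\gamma}L_\bu\simeq
\bigoplus_{\bu'+\bu''=\bu}(L_{\bu'}\boxtimes L_{\bu''})[e],\\
e=\sum_k\chi(u'_k,u''_k)+\sum_{k<l}(u''_k,u'_l),
\end{gathered}
\end{equation}
where the words $\bu',\bu''$ have sums $\beta,\gamma$ and are added letter by
letter. We compute the dual complex $q_!p^*L_\bu[d]$. By base change, it is the
direct image with compact supports of $\Ql[\dim\E_\bu+d]$ from the stack of
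triples $(M,M_\bullet,N)$, where $(M,M_\bullet)\in\E_\bu$ and $N\subseteq M$ is
a subrepresentation of dimension $\beta$. Stratify this stack by the types
$\bu',\bu''$ of the filtrations induced on $N$ and $M/N$.

Each stratum maps to $\E_{\bu'}\times\E_{\bu''}$. Split $N\subseteq M$ as a
filtered graded vector space. The fiber is then the space of
filtration-preserving maps $(M/N)_{s(h)}\to N_{t(h)}$, for all arrows $h$,
modulo the vector group of filtration-preserving maps $(M/N)_i\to N_i$, for all
$i$. Its dimension is $r=-\sum_{k\geq l}\chi(u''_k,u'_l)$. So the stratum
contributes $L_{\bu'}\boxtimes L_{\bu''}$, shifted by
\[
\dim\E_\bu-\dim\E_{\bu'}-\dim\E_{\bu''}+d-2r
=d-r-\sum_{k\leq l}\chi(u'_l,u''_k)=-e,
\]
where we used~\eqref{dim}. By (b), the contributions are pure of the same
weight. By (c), the complex is their direct sum. Applying $\DD$
gives~\eqref{resword}.
\end{proof}

The \emph{geometric form} on $\K$ makes distinct degrees orthogonal, and is
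given on $\mathcal Q_\alpha$ by
\[
\{A,B\}=\sum_n\dim\Hom(\DD A,B[n])\,v^{-n}\in\ZZ(\!(v^{-1})\!).
\]
It is bilinear and symmetric. Duality permutes $\B_\alpha$, and by (a) the
matrix $(\{\DD P,P'\})_{P,P'\in\B_\alpha}$ is the identity modulo $v^{-1}$.
Hence the form is nondegenerate. Adjunction and the K\"unneth formula give
\begin{equation}\label{hopf}
\{xy,z\}=\{x\otimes y,\delta z\},
\end{equation}
where tensors are paired factor by factor. As $\M_{ai}$ is a vector bundle over
the classifying stack of $GL_a$, we have
\[
\{\one_{ai},\one_{ai}\}=\nu_a:=\prod_{k=1}^a(1-v^{-2k})^{-1}
\in1+v^{-1}\NN[\![v^{-1}]\!].
\]

\begin{remark}
Our perverse sheaves differ from those of~\cite{Bo} by the usual shift
$\dim G_\alpha$. The restriction functor written there is $\DD\Res\DD$, which
induces the conjugate of $\delta$ by the bar involution $[A]\mapsto[\DD A]$.
With $v$ acting as $[1]$, it is $\delta$ which matches the algebraic coproduct
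of~\cite{Bo}.
\end{remark}

\subsection{The case of one vertex}

If $i$ is real, $E_{ni}$ is a point. Thus $\B_{ni}=\{\one_{ni}\}$, and the
cohomology of the flag variety gives $[\one_i]^n=[n]!\,[\one_{ni}]$, where
$[n]!=\prod_{k=1}^n(v^k-v^{-k})/(v-v^{-1})$.

Now let $i$ be imaginary. For a composition $\bc=(c_1,\dots,c_m)$, write
$L_{i,\bc}$ for the complex attached to the word $(c_1i,\dots,c_mi)$. Let
$\mathcal C_{i,n}$ be the set of partitions of $n$ if $i$ is isotropic, and the
set of all compositions of $n$ otherwise.

\begin{proposition}\label{onevertex}
The classes $[L_{i,\bc}]$, for $\bc\in\mathcal C_{i,n}$, form a
$\ZZ[v^{\pm1}]$-basis of $\K_{ni}$. If $i$ is isotropic, $[L_{i,\bc}]$ does not
depend on the order of the parts of $\bc$.
\end{proposition}

\begin{proof}
We drop $i$ from $L_{i,\bc}$. For compositions $\bc,\bc'$ of $n$, repeated use
of~\eqref{hopf} and Lemma~\ref{res} gives
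\begin{equation}\label{gram}
\{L_\bc,L_{\bc'}\}=\sum_zv_i^{f(z)}\prod_{k,l}\nu_{z_{kl}},
\end{equation}
where $z$ runs over the matrices with entries in $\NN$, row sums $\bc$ and
column sums $\bc'$, and
\[
f(z)=\sum_{l,\ k<k'}z_{kl}z_{k'l}+2\sum_{k>k',\ l<l'}z_{kl}z_{k'l'}
+\sum_{k,\ l<l'}z_{kl}z_{kl'}.
\]
Indeed, when $L_{\bc'}$ is restricted along $\bc$, its $l$-th letter sends a
part $z_{kl}$ to the $k$-th factor. This produces the first two sums. Pairing
the $k$-th factor with $\one_{c_ki}$ produces the third sum and the
$\nu_{z_{kl}}$.

Since $\omega_i\geq1$, no positive power of $v$ appears in~\eqref{gram}. As
$L_\bc$ is self-dual, this means that $\Hom(L_\bc,L_\bc[a])=0$ for $a<0$. By
(b), a summand $P[a]$ with $a\neq0$ would come with a summand $P[-a]$ and
contradict this vanishing. So $L_\bc$ is perverse. By (a), the constant term
of~\eqref{gram} is therefore the scalar product of $[L_\bc]$ and $[L_{\bc'}]$ in
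the lattice $\ZZ\B_{ni}$ with orthonormal basis $\B_{ni}$.

If $\omega_i\geq2$, only the matrices with $f(z)=0$ contribute to the constant
term. Such a matrix has one nonzero entry in each row and column, with no
inversion, so it is diagonal. The constant term is thus $\delta_{\bc,\bc'}$. In
this case let $\Lambda$ be the lattice with orthonormal basis $(h_\bc)$, indexed
by the compositions of $n$.

If $\omega_i=1$, the constant term is the number of matrices $z$. In this case
let $\Lambda$ be the lattice of symmetric functions of degree $n$, and let
$h_\bc=\prod h_{c_k}$ be the products of complete symmetric functions. The Hall
scalar product of $h_\bc$ and $h_{\bc'}$ is the same number of matrices.
Moreover, the $h_\bc$ indexed by partitions form a basis of $\Lambda$, and the
Schur functions form an orthonormal basis~\cite[I.2--I.4, I.6]{Ma}.

In both cases, $h_\bc\mapsto[L_\bc]$ preserves positive definite scalar
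products, so it extends to an isometric embedding $\Lambda\to\ZZ\B_{ni}$. An
orthonormal basis of $\Lambda$ is sent to vectors of norm one, which are
elements of $\B_{ni}$ up to sign. The image is thus spanned by a subset of
$\B_{ni}$. Every element of $\B_{ni}$ occurs in some $L_\bc$, so the embedding
is onto.
\end{proof}

\subsection{A filtration of $\B_\alpha$}

Fix a vertex $i$, real or imaginary.

\begin{definition}
For $P\in\B_\alpha$, let $\epsilon_i(P)$ be the largest $n\geq0$ such that $P$
occurs in $A*C$ for some $A\in\B_{\alpha-ni}$ and $C\in\B_{ni}$.
\end{definition}

Associativity shows that, for simple $A$ and $C\in\B_{ni}$,
\begin{equation}\label{eps}
P\text{ occurs in }A*C\quad\Longrightarrow\quad
\epsilon_i(P)\geq\epsilon_i(A)+n.
\end{equation}

\begin{lemma}\label{higman}
If $P$ occurs in $\Ind_{\beta,\gamma}X$ for some complex $X$, then $P$ is a
direct summand of $\Ind_{\beta,\gamma}\Res_{\beta,\gamma}P$.
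\end{lemma}

\begin{proof}
After shifting $X$, there is a split epimorphism $\Ind X\to P$. By adjunction,
it factors through the counit $\Ind\Res P\to P$. So the counit is a split
epimorphism too.
\end{proof}

\begin{proposition}\label{generation}
We have $\K'=\K$: the algebra $\K$ is generated over $\ZZ[v^{\pm1}]$ by the
classes $[\one_{ai}]$.
\end{proposition}

\begin{proof}
We show that $\K_\alpha\subseteq\K'$ by induction on the height of $\alpha$. By
the previous subsection, we may assume that $\alpha$ is not a multiple of a
vertex. Each $P\in\B_\alpha$ occurs in some $L_\bu$, so the last nonzero letter
of $\bu$ gives a vertex $i$ with $\epsilon_i(P)>0$. It therefore suffices to fix
$i$ and to prove that $[P]\in\K'$ whenever $n=\epsilon_i(P)>0$. We use
descending induction on $n\leq\alpha_i$.

Put $\beta=\alpha-ni$, and choose $A\in\B_\beta$ and $C\in\B_{ni}$ such that $P$
occurs in $A*C$. Both $\beta$ and $ni$ have smaller height than $\alpha$, so
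$[A]$ and $[C]$ lie in $\K'$. Lemma~\ref{res} then gives
\[
\delta_{\beta,ni}([A][C])=[A]\otimes[C]
+\sum_{t>0}\delta_{\beta-ti,ti}[A]\cdot\delta_{ti,(n-t)i}[C].
\]
The term of index $t$ lies in $\K_{\beta-ti}\K_{ti}\otimes\K_{ni}$, so it only
involves basis vectors $[A']\otimes[C']$ with $\epsilon_i(A')>0$. Call a summand
$(A'\boxtimes C')[a]$, with $A'$ and $C'$ simple, \emph{leading} if
$\epsilon_i(A')=0$. We have shown that $\Res_{\beta,ni}(A*C)$ has at most one
leading summand, counted with multiplicity.

Now write $A*C=\bigoplus_kP_k[a_k]$ with $P_k$ simple. By~\eqref{eps},
$\epsilon_i(P_k)\geq n$ for all $k$. Suppose that $\epsilon_i(P_k)=n$. By
Lemma~\ref{higman}, $P_k$ occurs in $A'*C'$ for some simple $A'\boxtimes C'$
occurring in $\Res_{\beta,ni}P_k$, and~\eqref{eps} forces $\epsilon_i(A')=0$. So
each such index $k$ contributes a leading summand to $\Res_{\beta,ni}(A*C)$.
There is therefore only one such index, the one given by $P$, and
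\[
[A][C]=v^a[P]+\sum_{\epsilon_i(P_k)>n}v^{a_k}[P_k]
\]
for some $a\in\ZZ$. The left hand side lies in $\K'$, and so does the last sum
by descending induction. Hence $[P]\in\K'$.
\end{proof}

\section{The quantum group}

\subsection{Generators}

Let $I_\infty$ be the set of pairs $(i,l)$ with $l=1$ if $i$ is real and
$l\geq1$ if $i$ is imaginary. In the form $(-,-)$, such a pair stands for $li$.
Let $\F=\bigoplus_\alpha\F[\alpha]$ be the free $\QQ(v)$-algebra on symbols
$E_{i,l}$ of degree $li$, for $(i,l)\in I_\infty$. Put $E_{i,0}=1$ and, for real
$j$, put $E_j=E_{j,1}$ and $E_j^{(n)}=E_j^n/[n]!$. The coproduct is the algebra
morphism $\delta:\F\to\F\otimes\F$ with
\[
\delta(E_{i,l})=\sum_{t+t'=l}v_i^{tt'}E_{i,t}\otimes E_{i,t'}.
\]

The algebra morphism
\[
\psi:\F\to\QQ(v)\otimes\K,\qquad E_{i,l}\mapsto[\one_{li}],
\]
sends $E_j^{(n)}$ to $[\one_{nj}]$. It commutes with $\delta$ by
Lemma~\ref{res}, and it is onto by Proposition~\ref{generation}. Put
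$\langle x,y\rangle=\{\psi x,\psi y\}$. This form is symmetric, distinct degrees
are orthogonal, and
\[
\langle1,1\rangle=1,\qquad\langle E_{i,l},E_{i,l}\rangle=\nu_l,\qquad
\langle xy,z\rangle=\langle x\otimes y,\delta z\rangle.
\]
By induction on the height, these properties determine it and show that its
values lie in $\QQ(v)$. It is thus the form of~\cite{Bo} for the parameters
$\nu_l$.

\begin{definition}
Let $R$ be the radical of $\langle-,-\rangle$, and $U^+=\F/R$. The integral form
$U^+_\ZZ$ is the $\ZZ[v^{\pm1}]$-subalgebra of $U^+$ generated by the $E_{i,l}$
for imaginary $i$ and the $E_j^{(n)}$ for real $j$.
\end{definition}

Since $\psi$ is onto and $\{-,-\}$ is nondegenerate, we have
\begin{equation}\label{kernel}
R=\ker\psi.
\end{equation}
In particular, $R$ is a graded ideal and
$\delta(R)\subseteq R\otimes\F+\F\otimes R$. It remains to find generators
of $R$.

\subsection{Relations}

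\begin{definition}
Let $J$ be the ideal of $\F$ generated by the elements
\begin{align}
&\sum_{t+t'=1-(\iota,j)}(-1)^tE_j^{(t)}E_\iota E_j^{(t')}
&&(j\text{ real},\ \iota\in I_\infty,\ \iota\neq(j,1)),\label{serre}\\
&E_\iota E_{\iota'}-E_{\iota'}E_\iota
&&(\iota,\iota'\in I_\infty,\ (\iota,\iota')=0).\label{comm}
\end{align}
We put $\tilde U^+=\F/J$.
\end{definition}

The first arXiv version of~\cite{Bo} leaves out the commutators between two
distinct non-adjacent imaginary vertices. They are needed,
by~\eqref{disjoint}, and they belong to the presentation as it is now
quoted, for instance in~\cite{KKT}.

Let $j$ be real. Write the components of $\delta(x)$ in $\F[j]\otimes\F$ and
$\F\otimes\F[j]$ as $E_j\otimes\partial_jx$ and $\partial'_jx\otimes E_j$. The
maps $\partial_j$ and $\partial'_j$ preserve $R$, because $R[j]=0$. They send
$E_j$ to $1$ and the other generators to $0$, and
\[
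\partial_j(xy)=\partial_j(x)y+v^{(j,|x|)}x\,\partial_j(y),\qquad
\partial'_j(xy)=v^{(j,|y|)}\partial'_j(x)y+x\,\partial'_j(y).
\]
For homogeneous $x$, put $m=(j,|x|)$ and $\ad_jx=E_jx-v^mxE_j$. The quantum
binomial formula reads
\[
\ad_j^nx=[n]!\sum_{t+t'=n}(-1)^{t'}v^{t'(m+n-1)}E_j^{(t)}xE_j^{(t')},
\]
so~\eqref{serre} is a nonzero multiple of $\ad_j^{1-(\iota,j)}E_\iota$. The two
Leibniz rules give
\begin{align}
\partial_j(\ad_jx)&=(1-v^{2m})x+v^2\ad_j(\partial_jx),\label{left}\\
\partial'_j(\ad_jx)&=E_j\,\partial'_j(x)-v^{m+2}\partial'_j(x)E_j.\label{right}
\end{align}
If $\partial_jx=0$, then~\eqref{left} and induction on $n\geq1$ give
\begin{equation}\label{sl2}
\partial_j(\ad_j^nx)=(1+v^2+\dots+v^{2n-2})(1-v^{2(m+n-1)})\ad_j^{n-1}x.
\end{equation}

\begin{lemma}\label{relations}
The ideal $J$ is contained in $R$. It is stable under $\partial_k$ and
$\partial'_k$ for every real vertex $k$.
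\end{lemma}

\begin{proof}
A commutator~\eqref{comm} which involves a real vertex is a special case
of~\eqref{serre}. The other commutators lie in $\ker\psi$
by~\eqref{disjoint} and Proposition~\ref{onevertex}, and $\partial_k$ kills them
for degree reasons.

Consider $y=\ad_j^nE_{i,l}$ with $i\neq j$ and $n=1-l(i,j)$. By~\eqref{sl2},
$\partial_jy=0$. For $1\leq t\leq l$, let $\delta_t(x)$ be the component of
$\delta(x)$ in $\F[ti]\otimes\F$. Only the term $1\otimes E_j$ of $\delta(E_j)$
contributes to such a component, so
$\delta_t(\ad_jx)=v^{t(i,j)}(1\otimes\ad_j)\delta_t(x)$. Hence
\[
\delta_t(y)\in\QQ(v)\,E_{i,t}\otimes\ad_j^nE_{i,l-t}.
\]
The second factor is zero if $t=l$. If $t<l$, it lies in $R$ by induction on
$l$, since $n\geq1-(l-t)(i,j)$. So $y$ is orthogonal to $E_j\F$ and to every
$E_{i,t}\F$, which means that $y\in R$.

We have also seen that $\partial_ky=0$ for $k=j$, and for $k=i$ if $i$ is real.
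For the other real vertices $k$ this is clear. Thus $\partial_k$ kills the
generators of $J$, and preserves $J$. The anti-automorphism of $\F$ fixing every
$E_\iota$ preserves $J$ and conjugates $\partial_k$ to $\partial'_k$. So
$\partial'_k$ preserves $J$ as well.
\end{proof}

\subsection{Study of a real vertex}

By Lemma~\ref{relations}, the operators $\partial_j$, $\partial'_j$ and $\ad_j$
act on $\tilde U^+$, where the formulas above remain valid.

\begin{lemma}\label{real}
Let $j$ be real, and let $x\in\tilde U^+[\alpha]$ be nonzero. If
$\partial_jx=\partial'_jx=0$, then $(j,\alpha)\leq0$.
\end{lemma}

\begin{proof}
Let $N\subseteq\tilde U^+$ be the subalgebra generated by the $\ad_j^nE_\iota$,
for $n\geq0$ and $\iota\neq(j,1)$. We have
$\ad_j(yz)=\ad_j(y)z+v^{(j,|y|)}y\ad_j(z)$. So $\ad_j$ preserves $N$, and the
relations~\eqref{serre} make it locally nilpotent on $N$. By~\eqref{right},
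$\partial'_j$ vanishes on $N$.

The subspace $\sum_nNE_j^n$ contains $1$ and is stable under left multiplication
by all generators, because $E_jy=\ad_jy+v^{(j,|y|)}yE_j$. So it is the whole of
$\tilde U^+$. Write $x=\sum_{n\leq r}y_nE_j^n$ with $y_n\in N$ and $y_r\neq0$.
Then $(\partial'_j)^rx$ is a nonzero multiple of $y_r$, which forces $r=0$ and
$x\in N$.

There is therefore a least $n\geq1$ with $\ad_j^nx=0$. For this $n$,
formula~\eqref{sl2} gives $(j,\alpha)=1-n\leq0$.
\end{proof}

\subsection{The square of the antipode}

Let $S:\F\to\F$ be the linear map defined by $S(1)=1$ and
\[
S(xy)=v^{(|x|,|y|)}S(y)S(x),\qquad
\sum_{t+t'=l}v_i^{tt'}S(E_{i,t})E_{i,t'}=0\quad((i,l)\in I_\infty).
\]
In Sweedler's notation, $\sum S(x_{(1)})x_{(2)}=0$ for every $x$ of nonzero
degree. Indeed, this holds for the generators, and it passes from $x$ to $xy$
because
\[
\sum S((xy)_{(1)})(xy)_{(2)}
=\sum v^{(|x|,|y_{(1)}|)}S(y_{(1)})S(x_{(1)})x_{(2)}y_{(2)}.
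\]

\begin{lemma}\label{antipode}
Suppose that $R[\alpha]\neq J[\alpha]$, and that $\alpha$ has minimal height for
this property. Then there is a monomial $E_{\iota_1}\cdots E_{\iota_m}$ of
degree $\alpha$ with $\sum_{k<l}(\iota_k,\iota_l)=0$.
\end{lemma}

\begin{proof}
Take a homogeneous $x\in R$, and write
$\delta(x)=x\otimes1+1\otimes x+\sum x'\otimes x''$, where $x'$ and $x''$ have
smaller height than $x$. We may assume that $x'$ or $x''$ lies in $R$ in each
term. The identity
\[
S(x)+x=-\sum S(x')x''
\]
first shows, by induction on the height, that $S(R)\subseteq R$. By minimality
of $\alpha$, it then shows that $S(x)+x\in J$ for every $x\in R[\alpha]$. So $S$
preserves $R[\alpha]$ and $J[\alpha]$, and acts by $-1$ on their quotient. Hence
$1$ is an eigenvalue of $S^2$ on the finite dimensional space $\F[\alpha]$.

On the other hand, $S(E_\iota)+E_\iota$ is a combination of monomials with at
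least two factors. Therefore, modulo monomials with more than $m$ factors,
\[
S(E_{\iota_1}\cdots E_{\iota_m})\equiv
(-1)^mv^{\sum_{k<l}(\iota_k,\iota_l)}E_{\iota_m}\cdots E_{\iota_1}.
\]
So $S^2$ is triangular in the basis of monomials, with diagonal entries
$v^{2\sum_{k<l}(\iota_k,\iota_l)}$. One of these entries must be $1$.
\end{proof}

\begin{proposition}\label{presentation}
We have $R=J$, that is, $U^+=\tilde U^+$.
\end{proposition}

\begin{proof}
Suppose not, and take $\alpha$ and a monomial as in Lemma~\ref{antipode}. Choose
$x\in R[\alpha]\setminus J$. For every real $j$, the elements $\partial_jx$ and
$\partial'_jx$ lie in $R[\alpha-j]=J[\alpha-j]$. So $(j,\alpha)\leq0$ by
Lemma~\ref{real}.

Let $u_k$ be the degree of $E_{\iota_k}$. We have
\[
\sum_k(u_k,\alpha-u_k)=2\sum_{k<l}(u_k,u_l)=0.
\]
If $u_k$ is a real vertex $j$, the $k$-th term is $(j,\alpha)-2<0$. If $u_k$ is
a multiple of an imaginary vertex, then $(u_k,u_l)\leq0$ for every $l$, so the
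$k$-th term is at most $0$. It follows that no real vertex appears, and that
$(u_k,u_l)=0$ for $k\neq l$. The support of $\alpha$ thus consists of pairwise
non-adjacent imaginary vertices.

By~\eqref{comm}, $\tilde U^+[\alpha]$ is then spanned by the products
$\prod_iE_{i,\bc^i}$, taken in a fixed order of the support, where
$\bc^i\in\mathcal C_{i,\alpha_i}$ and $E_{i,\bc}=E_{i,c_1}E_{i,c_2}\cdots$.
By~\eqref{disjoint}, $\psi$ sends these products to the classes of the complexes
$\boxtimes_iL_{i,\bc^i}$, which are linearly independent by
Proposition~\ref{onevertex}. Hence $R[\alpha]=J[\alpha]$, a contradiction.
\end{proof}

\begin{remark}
The proposition also holds for the other parameters allowed in~\cite{Bo}, namely
arbitrary $\langle E_\iota,E_\iota\rangle\in1+v^{-1}\NN[\![v^{-1}]\!]$. The
radical is still an ideal and a coideal with $R[j]=0$. Apart from this, sheaves
were only used to see that $R[\alpha]=J[\alpha]$ when $\alpha$ is supported on
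pairwise non-adjacent imaginary vertices. In such a degree, the pairing of two
monomials is the product over the vertices of the expressions~\eqref{gram}, with
the new parameters. At an isotropic vertex this expression does not depend on
the order of the parts, so $J[\alpha]\subseteq R[\alpha]$. Its constant terms on
$\mathcal C_{i,n}$ still form a positive definite matrix, so equality holds.
\end{remark}

\begin{theorem}[Bozec]\label{main}
For every quiver, the assignment
\[
E_{i,a}\mapsto[\one_{ai}]\quad(i\text{ imaginary}),\qquad
E_i^{(a)}\mapsto[\one_{ai}]\quad(i\text{ real})
\]
extends to an isomorphism $\Psi:U^+_\ZZ\to\K$ of (twisted) Hopf algebras over
$\ZZ[v^{\pm1}]$, under which $\langle-,-\rangle$ corresponds to $\{-,-\}$.
Moreover, $U^+$ is presented by the generators $E_\iota$ and the
relations~\eqref{serre} and~\eqref{comm}.
\end{theorem}

\begin{proof}
By~\eqref{kernel}, $\psi$ induces an algebra isomorphism
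$U^+\to\QQ(v)\otimes\K$ which respects the coproducts and the forms. It sends
$U^+_\ZZ$ onto $\K'$, and $\K'=\K$ by Proposition~\ref{generation}. Both
bialgebras are graded and connected, so their antipodes exist and are determined
by the product and the coproduct. The last assertion is
Proposition~\ref{presentation}.
\end{proof}

\end{document}
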